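# Order-independent CFL numbers for wave equations on arbitrary meshes, up to the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discontinuous Galerkin (DG) operators of degree $p$ have norm of order $p^2/h$, which forces very small explicit time steps. Staggering reduces this to $p/h$, but only on structured meshes and away from boundaries. We remove both restrictions. For symmetric hyperbolic systems with reflecting boundary conditions, in any dimension and with bounded measurable material coefficients, we construct a skew-symmetric operator on the usual DG space with a fixed stencil, norm $O(p/h)$ and an error bound uniform in $p$. An explicit integrator of matching order is then stable and convergent at a CFL number independent of $p$. We show that the rate $p/h$ is optimal, and that polynomial exactness forces $p^2/h$ at an absorbing boundary. We also construct explicit local time-stepping methods of arbitrary order that are provably stable up to any given fraction of the coarse-mesh CFL limit.

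## 1. Introduction

Can a local, energy-conserving discretization of very high order be advanced explicitly, in a general geometry, with a CFL number that does not deteriorate with the order?

### Previous results

Operator norms linear in $p$ were obtained on structured meshes by co-volume filtering (Warburton and Hagstrom [2]) and for central DG methods (Reyna and Li [3]). Both carry two copies of the solution. Appelö, Zhang, Hagstrom and Li [1] achieved this with one copy, and proved the bound for uniform periodic meshes in one dimension with constant coefficients. At boundaries their bound fails. They use local time stepping there, and report amplification factors slightly above one in one dimension. They also conjecture that Taylor time stepping can be stabilized so as to permit an order-independent CFL number. For leap-frog schemes this was done by Joly and Rodríguez [4].

Hermite methods have order-independent CFL numbers on periodic Cartesian grids [5]. They have boundary closures based on compatibility conditions [6] or local least squares [7], whose stability is examined numerically. Large steps are also possible with locally implicit space-time methods, such as tent pitching [8, 9] and the scheme of [10]. These do not reduce the stiffness of a spatial operator.

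Diaz and Grote [11] proposed explicit local time stepping of arbitrary order, but their leap-frog scheme can be unstable at certain step sizes. For stabilized variants, stability and convergence under a CFL condition independent of the fine mesh are known at order two [12, 13, 14]. Higher-order locally implicit methods appear in [15, 16].

### New results

The main result is Theorem 2 in §2. It has the following special case.

**Theorem 1.** *Consider the acoustic, Maxwell or elastic wave equation, with reflecting boundary conditions, on a Lipschitz polytope in $\mathbb R^d$. Let $c$ be the maximal wave speed. Take any conforming simplicial mesh, with smallest altitude $h_{\min}$ and largest diameter $h$. For every $p\ge1$ there is an operator $A_h$ on the discontinuous piecewise polynomials of degree $p$ with these properties.*

1. *$A_h$ is skew-symmetric in the energy inner product. It couples two cells only if some cell touches both.*
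2. *$\|A_h\|\le 12(d+1)^{3/2}\,c\,p/h_{\min}$.*
3. *An explicit one-step method of order at least $p$, using at most $2p+8$ products with $A_h$ per step, does not increase the energy if the step $\tau$ satisfies*
$$c\tau/h_{\min}\le \tfrac1{36}(d+1)^{-3/2}.$$
4. *Suppose the solution is smooth, its space-time derivatives of order $i=p+1,p+2$ are bounded by $\omega^i$, and $\omega h\le p$. Then the fully discrete energy-norm error at time $t$ is at most*
$$(1+\omega t)\,(C\omega h/p)^p .$$
*Here $C$ depends only on the equation, the domain and $h/h_{\min}$.*

Thus the method has order $p$ in the energy norm, as does central-flux DG on general meshes. It converges exponentially in $p$ once there is a fixed number of unknowns per wavelength.

Theorem 2 also covers curved domains and local refinement. Lemma 6 proves the conjecture of [1] on Taylor methods. Proposition 7 gives the lower bounds. Theorem 8 gives stable explicit local time stepping of arbitrary order for any local skew-symmetric semi-discretization. To my knowledge these results are new.

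The construction uses the partition of unity method [17]. The key estimate uses the tent map of [9], together with the idea, familiar from [18], of trading space derivatives for time derivatives through finite propagation speed.

Integrals are assumed to be evaluated exactly, and no computations are reported. The constants are not optimized. For $d=1$ the bound in part 2 is about $34cp/h$, close to the one proved in [1] without boundaries.

## 2. The scheme and the main theorem

### The equation

Let $\Omega\subset\mathbb R^d$ be bounded and open. Let $M(x)$ be a bounded, measurable, symmetric and uniformly positive definite $m\times m$ matrix. Let $A_1,\dots,A_d$ be constant symmetric matrices. We solve
$$\dot u=Au,\qquad Av=M^{-1}\sum_i A_i\partial_i v,$$
in $H=L^2(\Omega;\mathbb R^m)$ with the energy inner product $(u,v)=\int u^\top Mv$.

The symbol $\sigma(\xi)=M^{-1}\sum_i\xi_iA_i$ is self-adjoint for $M$. Let $c>0$ bound its spectral radius for $|\xi|=1$. For $\chi\in W^{1,\infty}(\Omega)$ we have the product rule
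$$A(\chi v)=\chi Av+\sigma(\nabla\chi)v. \tag{1}$$

The boundary conditions are given by a subspace $D\subset\{v\in H:Av\in H\}$, carrying the graph norm. We assume only:

- **(H1)** $(Au,v)=-(u,Av)$ for all $u,v\in D$.
- **(H2)** $\chi D\subset D$ for all $\chi\in W^{1,\infty}(\Omega)$.

For $\varrho\phi_{tt}=\nabla\cdot(a\nabla\phi)$, take $u=(\phi_t,a\nabla\phi)$ and $M=\operatorname{diag}(\varrho,a^{-1})$. Then $D=H_0^1\times H(\mathrm{div})$ gives Dirichlet conditions and $D=H^1\times H_0(\mathrm{div})$ gives Neumann conditions. For Maxwell's equations with a perfect conductor, $D=H_0(\mathrm{curl})\times H(\mathrm{curl})$. Velocity-stress elasticity with clamped or free boundaries is analogous.

By a *solution* we mean $u\in C^2(\mathbb R;H)\cap C^1(\mathbb R;D)$ with $\dot u=Au$.

### The scheme

Let $V_h\subset H$ be any finite-dimensional space and $\Pi$ the orthogonal projection onto it. For a DG space, $\Pi$ acts cell by cell. Put $X_h=V_h\cap D$. Write $\mathbb P_k(X)$ for the polynomials in $t$ of degree at most $k$ with coefficients in $X$.

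Choose finitely many $\psi_z\in W^{1,\infty}(\Omega)$ with
$$\psi_z\ge0,\qquad \sum_z\psi_z^2=1,\qquad |\nabla\psi_z|\le1/\ell,$$
such that each point lies in at most $\nu$ of the patches $\Omega_z=\{\psi_z>0\}$. Fix an integer $k\ge1$ and set
$$\delta=\frac{\ell}{2c},\qquad \lambda=\frac k\delta,\qquad \Lambda=6\sqrt\nu\,\lambda,\qquad w(s)=\min\{1,(ks)^{-2}\}.$$
For $g:[-\delta,\delta]\to H$ define
$$\|g\|_w^2=\|g(0)\|^2+\lambda\int_{-\delta}^{\delta}w(t/\delta)\,\|g(t)\|^2\,dt .$$
Since $\int_{-1}^1w\le4/k$, we have $\|g\|_w^2\le5\max_t\|g(t)\|^2$.

Given $v\in H$, we fit an approximate solution of the equation to $v$ on each patch. Let $U_z\in\mathbb P_k(X_h)$ minimize
$$\Phi_z(U)=\|\psi_z(U(0)-v)\|^2+36\lambda^{-2}\|\psi_z(\dot U-AU)\|_w^2. \tag{2}$$
This linear least-squares problem involves only restrictions to $\Omega_z$, and it determines $\psi_zU_z(0)$ uniquely. Define
$$Kv=\sum_z\psi_z^2\,U_z(0)\in D,\qquad A_h=\Pi KAK\big|_{V_h}. \tag{3}$$
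The local problems are solved once, when $A_h$ is assembled.

### The theorem

We measure errors by best approximation. For $V\in\mathbb P_k(X_h)$ put $e(s)=u(t+s)-V(s)$, and let
$$E(u;t)=\min_{V}\ \max_{|s|\le\delta}\big(\lambda\|e(s)\|+\|\dot e(s)\|+\|Ae(s)\|\big),$$
$$\mathcal E=\sup_{-\delta\le t\le T+\delta}\big(E(u;t)+\lambda^{-1}E(\dot u;t)\big).$$
Let $n$ be the smallest multiple of $4$ greater than $k$, and put
$$\mathcal R_n(\zeta)=\Big(1-\frac{\zeta^n}{n!}\Big)\sum_{i=0}^n\frac{\zeta^i}{i!}. \tag{4}$$
This polynomial defines an explicit method of order $n-1\ge k$ with $2n\le2k+8$ stages.

**Theorem 2.** *Assume (H1) and (H2), and let $u$ be a solution. The following hold with $C$ depending only on $\nu$.*

*(a) $A_h$ is skew-symmetric. Moreover $(A_hv,v')=0$ unless there are overlapping patches $\Omega_y,\Omega_z$ with $v|_{\Omega_y}\ne0$ and $v'|_{\Omega_z}\ne0$.*

*(b) $\|A_h\|\le\Lambda=12\sqrt\nu\,ck/\ell$.*

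*(c) For $0\le t\le T$,*
$$\|u(t)-e^{tA_h}\Pi u(0)\|\le(\lambda^{-1}+Ct)\,\mathcal E.$$

*(d) If $c\tau\le\ell/(36\sqrt\nu)$, then $\|\mathcal R_n(\tau A_h)\|\le1$, and for $t_j=j\tau\le T$,*
$$\|u(t_j)-\mathcal R_n(\tau A_h)^j\Pi u(0)\|\le(\lambda^{-1}+Ct_j)\,\mathcal E .$$

The norm bound and the time step do not depend on $V_h$. One may take the $\psi_z$ from a coarse mesh while $V_h$ contains curved cells, tiny cells or geometric refinement at corners.

## 3. A Bernstein inequality up to the boundary

We use the classical inequality
$$\|P^{(i)}(0)\|\le N^i\max_{|s|\le1}\|P(s)\|\qquad(\deg P\le N). \tag{5}$$
For $i=1$ this is Bernstein's inequality. In general it follows from V. A. Markov's bound on the coefficients of a polynomial [19]. It extends to Hilbert-space coefficients by duality.

The factor $p^2$ in DG methods comes from differentiating a polynomial at the end of its interval. With reflecting boundary conditions the equation is reversible, so $t=0$ lies in the middle of a time interval even when $x$ lies on the boundary. The next lemma exploits this.

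**Lemma 3.** *Let $\psi\in W^{1,\infty}(\Omega)$ satisfy $0\le\psi\le1$ and $|\nabla\psi|\le1/\ell$. Let $U\in\mathbb P_k(D)$ and $R=\dot U-AU$. Then*
$$\|A(\psi^2U(0))\|\le5\lambda\|\psi U(0)\|+18\|\psi R\|_w .$$

*Proof.* **Step 1: mapping the tent $|t|\le\delta\psi(x)$ to a cylinder.** Write $U=\sum_{j\le k}t^jv_j$. For $|s|\le1$ put
$$W(s)=\psi\,U(x,s\delta\psi)=\sum_j(s\delta)^j\psi^{j+1}v_j,\qquad G(s)=\psi^2R(x,s\delta\psi).$$
By (H2), $W$ is a polynomial of degree at most $k$ with values in $D$. The operator $S=\delta\sigma(\nabla\psi)$ is self-adjoint and $\|S\|\le\frac12$. By (1),
$$\delta\psi AW=\delta\sum_j(s\delta)^j\psi^{j+2}Av_j+S(W+sW').$$
The first term on the right equals $W'-\delta G$. Hence
$$(I+sS)W'+SW=\delta\psi AW+\delta G. \tag{6}$$

**Step 2: an energy estimate in both time directions.** By (H1), (H2) and (1),
$$(\psi AW,W)=-(W,A(\psi W))=-(W,\psi AW)-\delta^{-1}(W,SW).$$
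So $(\delta\psi AW,W)=-\frac12(SW,W)$. Define
$$Q(s)=((I+sS)W,W)\ge(1-|s|/2)\|W\|^2.$$
Equation (6) gives $Q'=-2(SW,W)+2\delta(G,W)$, and therefore
$$|Q'|\le\|W\|^2+2\delta\|G\|\,\|W\|.$$
For $s\ge0$, the function $\tilde Q=(1-s/2)^2Q$ thus satisfies $\tilde Q'\le2\delta\|G\|\tilde Q^{1/2}$. Integrating, and arguing in the same way for $s\le0$, we obtain
$$\|W(s)\|\le(1-|s|/2)^{-3/2}\Big(\|\psi v_0\|+\delta\Big|\int_0^s\|G\|\Big|\Big). \tag{7}$$

**Step 3: the residual.** At each $x$ with $\psi(x)>0$, substitute $t=s\delta\psi(x)$. Since $\psi\le1$ and $w$ is nonincreasing in $|s|$,
$$k\int_{-1}^1w\|G\|^2ds=\lambda\int_\Omega\int_{|t|<\delta\psi}\psi^3\,w\Big(\frac t{\delta\psi}\Big)R^\top MR\;dt\,dx\le\|\psi R\|_w^2 .$$
By Cauchy–Schwarz and $\int w\le4/k$, for every $|s|\le1$,
$$w(s)\,\delta\Big|\int_0^s\|G\|\Big|\le\delta\int_{-1}^1w\|G\|\le2\lambda^{-1}\|\psi R\|_w. \tag{8}$$

**Step 4: Bernstein's inequality in time.** Let $N\in\{k,k+1\}$ be odd, and put $\theta(s)=(T_N(s)/(Ns))^2$, where $T_N$ is the Chebyshev polynomial. Then $\theta$ is an even polynomial of degree at most $2k$ with $\theta(0)=1$. On $[-1,1]$,
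$$0\le\theta\le\min\{1,(Ns)^{-2}\}\le w.$$

Suppose $k\ge2$, so that $N\ge3$. Since $s^{-2}(1-s/2)^{-3/2}$ decreases on $(0,1]$,
$$\theta(s)(1-|s|/2)^{-3/2}\le(6/5)^{3/2}<4/3.$$
Apply (5) to $\theta W$, which has degree at most $3k$ and derivative $\delta\psi^2v_1$ at $0$. With (7) and (8) this gives
$$\delta\|\psi^2v_1\|\le3k\Big(\tfrac43\|\psi v_0\|+4\sqrt2\,\lambda^{-1}\|\psi R\|_w\Big).$$
For $k=1$ we have $\theta=w=1$ and $\theta W$ has degree at most $1$. The same bound then holds because $2\sqrt2\le4$.

Finally, by (1),
$$A(\psi^2v_0)=\psi^2v_1-\psi^2R(0)+2\delta^{-1}S\psi v_0.$$
Its norm is at most $(4\lambda+\delta^{-1})\|\psi v_0\|+(12\sqrt2+1)\|\psi R\|_w$. Since $\delta^{-1}\le\lambda$ and $12\sqrt2+1<18$, the lemma follows. ∎

## 4. Proof of Theorem 2(a)–(c)

**Lemma 4.** *$K$ is self-adjoint, $\|K\|\le1$ and $\|AK\|\le\Lambda$.*

*Proof.* Let $Y_z$ be $\mathbb P_k(X_h)$ modulo the null space of the seminorm
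$$|U|_z^2=\|\psi_zU(0)\|^2+36\lambda^{-2}\|\psi_z(\dot U-AU)\|_w^2 .$$
On the Hilbert space $Y=\bigoplus_zY_z$, define $J(U_z)_z=\sum_z\psi_z^2U_z(0)$. The normal equations of (2) are
$$\langle U_z,V\rangle_z=(v,\psi_z^2V(0))\quad\text{for all }V\in Y_z.$$
They say that the minimizers are $(U_z)_z=J^*v$. Thus $K=JJ^*$.

Since $\sum_z\psi_z^2=1$, the pointwise Cauchy–Schwarz inequality gives
$$\Big\|\sum_z\psi_z^2f_z\Big\|^2\le\sum_z\|\psi_zf_z\|^2\qquad(f_z\in H). \tag{9}$$
Hence $\|J\|\le1$.

By Lemma 3 and $5^2+3^2<6^2$, we have $\|A(\psi_z^2U(0))\|\le6\lambda|U|_z$. By (1), $A(\psi_z^2U(0))$ vanishes outside $\Omega_z$. At most $\nu$ patches overlap, so $\|AJ\|\le6\sqrt\nu\lambda=\Lambda$. ∎

For $v,v'\in V_h$ we now have $(A_hv,v')=(AKv,Kv')$. This is skew-symmetric by (H1). Expanding both factors with (3) gives the locality statement, because $U_z$ depends only on $v|_{\Omega_z}$. Also $\|A_h\|\le\|K\|\,\|AK\|\le\Lambda$. This proves (a) and (b).

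**Lemma 5.** *If $u\in C^1(\mathbb R;H)\cap C^0(\mathbb R;D)$ and $\dot u=Au$, then*
$$\lambda\|Ku(t)-u(t)\|+\|A(Ku(t)-u(t))\|\le C\,E(u;t).$$

*Proof.* Let $V$ attain $E=E(u;t)$, with error $e$. Use (2) with $v=u(t)$. Since $\dot V-AV=-(\dot e-Ae)$ and $\sum_z\psi_z^2=1$,
$$\sum_z\Phi_z(V)=\|e(0)\|^2+36\lambda^{-2}\|\dot e-Ae\|_w^2\le181\,\lambda^{-2}E^2 .$$
Because $U_z$ minimizes a quadratic functional,
$$\Phi_z(V)=\Phi_z(U_z)+|U_z-V|_z^2.$$
By (9), $\|Kv-v\|^2\le\sum_z\Phi_z(U_z)\le181\lambda^{-2}E^2$. Moreover
$$Kv-v=J(U_z-V)_z-e(0),$$
so $\|A(Kv-v)\|\le\sqrt{181}\,\Lambda\lambda^{-1}E+E$. ∎

Define the defect $\rho=A_h\Pi u-\Pi\dot u$. Since $\dot u=Au$,
$$\rho=\Pi\big[KAK(\Pi u-u)+KA(Ku-u)+(K\dot u-\dot u)\big].$$
As $X_h\subset V_h$, we have $\|u(t)-\Pi u(t)\|\le\lambda^{-1}E(u;t)$. Lemma 4, together with Lemma 5 applied to $u$ and to $\dot u$, gives
$$\|\rho(t)\|\le C\mathcal E\qquad(-\delta\le t\le T+\delta). \tag{10}$$
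Duhamel's formula reads
$$e^{tA_h}\Pi u(0)-\Pi u(t)=\int_0^te^{(t-s)A_h}\rho(s)\,ds.$$
Since $e^{tA_h}$ is an isometry, (c) follows.

## 5. Time stepping: proof of Theorem 2(d)

The largest left half-disk in the stability region of a Taylor method stays bounded as the order grows [20]. The extra factor in (4) makes its radius grow linearly, as conjectured in [1, §4].

**Lemma 6.** *Let $n$ be a positive multiple of $4$. Then $|\mathcal R_n(\zeta)|\le1$ whenever $\operatorname{Re}\zeta\le0$ and $|\zeta|\le n/3$. For real $y$ with $|y|\le n/3$,*
$$|\mathcal R_n(iy)-e^{iy}|\le2|y|^n/n!\le|y|. \tag{11}$$

*Proof.* By conjugation symmetry, take $\zeta=i\,na\,e^{i\vartheta}$ with $0\le a\le\frac13$ and $0\le\vartheta\le\frac\pi2$. Put $\epsilon=|\zeta|^n/n!$, so that $\zeta^n/n!=\epsilon e^{in\vartheta}$. Since $n!\ge5(n/e)^n$ for $n\ge4$,
$$\epsilon\le\frac{(ea)^n}5\le\frac{ea\,(e/3)^3}5\le \frac a2\le\frac16 .$$
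For $\operatorname{Re}\zeta\le0$, the integral form of Taylor's remainder gives
$$\Big|e^\zeta-\sum_{j\le n}\frac{\zeta^j}{j!}\Big|\le\frac{|\zeta|^{n+1}}{(n+1)!}\le\frac\epsilon3 .$$
These two estimates imply (11). They also give
$$|\mathcal R_n(\zeta)|\le|1-\epsilon e^{in\vartheta}|\,\big(e^{-na\sin\vartheta}+\epsilon/3\big).$$

If $n\vartheta\le\pi/3$, then $|1-\epsilon e^{in\vartheta}|^2\le1-\epsilon+\epsilon^2\le1-5\epsilon/6$. So
$$|\mathcal R_n(\zeta)|\le(1-5\epsilon/12)(1+\epsilon/3)\le1.$$

Otherwise $\sin\vartheta\ge\sin(\pi/(3n))\ge1/n$. Using $e^{-a}\le1-5a/6$ and $\epsilon\le a/2$, we get
$$|\mathcal R_n(\zeta)|\le(1+a/2)(1-2a/3)\le1 .\qquad∎$$

The CFL condition in (d) says that $\tau\Lambda\le k/3<n/3$. Since $A_h$ is skew-symmetric, Lemma 6 gives $\|\mathcal R_n(\tau A_h)\|\le1$.

It remains to bound each one-step error $\mathcal R_n(\tau A_h)\Pi u(t_j)-\Pi u(t_{j+1})$ by $C\tau\mathcal E$. By Duhamel's formula and (10), it is enough to show that
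$$\|\Gamma\,\Pi u(t_j)\|\le C\tau\mathcal E,\qquad\text{where }\Gamma=\mathcal R_n(\tau A_h)-e^{\tau A_h}.$$

Let $V$ attain $E(u;t_j)$, with error $e$. Then $\Pi u(t_j)=V(0)+\Pi e(0)$. By (11),
$$\|\Gamma\Pi e(0)\|\le\tau\Lambda\|e(0)\|\le C\tau\mathcal E.$$

To treat $V(0)$, consider the polynomial
$$g(s)=A_hV(s)-\dot V(s)=\rho(t_j+s)-A_h\Pi e(s)+\Pi\dot e(s).$$
It has degree at most $k$, and norm at most $C\mathcal E$ on $[-\delta,\delta]$. By (5), $\|g^{(i)}(0)\|\le C\lambda^i\mathcal E$. Iterating $A_hV=\dot V+g$ gives
$$A_h^nV=V^{(n)}+\sum_{i<n}A_h^{n-1-i}g^{(i)}. \tag{12}$$
Here $V^{(n)}=0$ and $\lambda\le\Lambda/6$, so $\|A_h^nV(0)\|\le C\Lambda^{n-1}\mathcal E$. Using both inequalities in (11),
$$\|\Gamma V(0)\|\le\frac{2\tau^n}{n!}\|A_h^nV(0)\|\le \frac{2(\tau\Lambda)^n}{n!}\,\frac{C\mathcal E}\Lambda\le C\tau\mathcal E .$$
Summing the one-step errors and adding $\|u-\Pi u\|\le\lambda^{-1}\mathcal E$ proves (d). ∎

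## 6. Proof of Theorem 1, and remarks

Let $V_h$ be the DG space of degree $p$, and take $k=p$. Let $\varphi_z$ be the hat functions of all vertices, including those on the boundary. Put
$$\psi_z=\varphi_z\Big/\Big(\sum_y\varphi_y^2\Big)^{1/2}.$$
On each cell, the vector $(\varphi_z)_z$ has length at least $(d+1)^{-1/2}$. Its derivative in any unit direction has length at most $(d+1)^{1/2}/h_{\min}$. We may therefore take $\nu=d+1$ and $\ell=h_{\min}/(d+1)$. Parts 1–3 follow from Theorem 2.

For part 4, let $V$ be the Lagrange interpolant of $u(t+\cdot)$ at equispaced nodes, of degree $p$ in space and degree $p$ on $[-\delta,\delta]$. It is continuous in $x$. On each boundary face, the boundary condition is a linear constraint with constant coefficients, which interpolation preserves. Hence $V\in\mathbb P_p(X_h)$.

In barycentric coordinates $\xi_i$, the Lagrange basis functions are $\prod_i\binom{p\xi_i}{\alpha_i}$ with $|\alpha|=p$. Their absolute values sum to at most
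$$\sum_{|\alpha|=p}\frac{p^p}{\alpha!}\le(e(d+1))^p.$$
So on each prism (a cell times $[-\delta,\delta]$), the interpolant of a function $f$ is bounded by $C^p\max|f|$. By Markov's inequality, its first derivatives are bounded by $C^ph^{-1}\max|f|$.

Interpolation reproduces the Taylor polynomial of $u$ of total degree $p$ on the prism. The Taylor remainder is at most $(C\omega h)^{p+1}/(p+1)!$, and its first derivatives are at most $C\omega(C\omega h)^p/p!$. Since $\lambda\le Cp/h$,
$$E(u;t)\le\omega\,(C\omega h/p)^p,\qquad\text{and likewise}\qquad E(\dot u;t)\le\omega^2(C\omega h/p)^p .$$
Since $\omega/\lambda\le C$, Theorem 2(d) gives part 4. ∎

**Cost.** On a shape-regular mesh, assembly requires one least-squares problem of size $O(p^{d+1})$ per vertex. A product with $A_h$ then costs $O(p^{2d})$ per cell, as for DG with dense cell matrices. The number of products per unit time is $O(cp/h)$ instead of $O(cp^2/h)$. The price is the storage of these blocks. Section 8 gives an alternative that needs no precomputed matrices.

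**Source terms.** For $\dot u=Au+f$, replace the residual in (2) by $\dot U-AU-f(t+\cdot)$. This gives an affine map $K_f$ with linear part $K$. The scheme
$$\dot u_h=\Pi K_{\dot f}(AK_fu_h+f)$$
has linear part $A_h$. The residual of $V$ in Lemma 5 is still $-(\dot e-Ae)$. So that lemma and the error bound (c) hold with the same proofs.

## 7. Sharpness

Consider $\partial_t(u_1,u_2)=\partial_x(u_2,u_1)$ on $(0,1)$, with a uniform mesh and the DG space of degree $p$. Let $A_h$ be any linear operator that couples cells at most $b$ cells apart. Call $A_h$ *exact for a polynomial field $q$ on a cell* if $A_hq=Aq$ on that cell. Norms here are $L^2$ norms.

**Proposition 7.**

*(i) Suppose $p\ge2b+1$, and $A_h$ is exact for all fields of degree $p$ on some cell with $b$ cells on each side. Then*
$$\|A_h\|\ge(2b+1)^{-3/2}\,p/h.$$

*(ii) Suppose $A_h$ is exact on the first cell for all fields of degree $p$ that satisfy a given condition $\alpha_1u_1(0)+\alpha_2u_2(0)=0$, and that there are at least $b+1$ cells. Then*
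$$\|A_h\|\ge\frac1{2h}\Big(\frac{(p+1)^2}{b+1}-1\Big).$$

*Proof.* In both cases, $A_hq$ on the cell is unchanged if we set $q$ to zero outside the stencil.

(i) Put the origin at the center of the cell and let $a=(2b+1)h/2$. Take $q=(T_p(x/a),0)$, so that $\|q\|^2_{(-a,a)}\le2a$. On the cell, with $x=a\cos\vartheta$,
$$\int|q'|^2=\frac{p^2}a\int\frac{\sin^2p\vartheta}{\sin\vartheta}\,d\vartheta\ge\frac{p^2}a\Big(\frac h{2a}-\frac1{2p}\Big)\ge\frac{p^2h}{4a^2}.$$
Hence $\|A_h\|^2\ge p^2h/(8a^3)$, which is the claim.

(ii) Let $a=(b+1)h$ and $g(x)=\sum_{j\le p}(2j+1)\mathrm{Le}_j(1-2x/a)$, where $\mathrm{Le}_j$ are the Legendre polynomials. Then $g(0)=(p+1)^2$ and $\|g\|_{(0,a)}^2=a(p+1)^2$. Let $q$ be $g$ times a unit vector satisfying the boundary condition. The trace inequality and exactness give
$$g(0)^2\le h^{-1}\|g\|^2_{(0,h)}+2\|g\|_{(0,h)}\|g'\|_{(0,h)}\le\big(h^{-1}+2\|A_h\|\big)\|g\|^2_{(0,a)}.$$
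Rearranging proves the claim. ∎

Part (ii) explains why standard boundary closures are stiff. Scheme (3) avoids the obstruction because it only has to be accurate on solutions, and at a reflecting wall smooth solutions satisfy further compatibility conditions.

For the absorbing condition $u_1(0)=u_2(0)$, the field $g(x+t)(1,1)$ is itself a local solution. So at an absorbing boundary, no scheme with a bounded stencil that is exact on polynomial solutions can have norm $O(p/h)$. In this sense (H1) cannot be weakened to dissipativity.

## 8. Explicit local time stepping of arbitrary order

Let $\dot y=Ly$ be any semi-discretization, with $L$ skew-symmetric on a finite-dimensional real inner product space. Let $P_0$ be the orthogonal projection onto the unknowns of the stiff region. This may be a refined part of the mesh, or the boundary layer in [1] with conservative fluxes. Let $P_j$ include $j$ further layers of cells.

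Precisely, we assume that $P_0\le P_1\le\cdots$ are orthogonal projections with
$$LP_j=P_{j+1}LP_j,\qquad\|L(I-P_0)\|\le\Lambda_c,\qquad\|L\|\le r\Lambda_c,\quad r\ge1.$$
Thus $\Lambda_c$ sets the coarse CFL limit and $r$ is the stiffness ratio. As in [12, 13, 14], the local substeps evaluate a polynomial in the stiff part of $L$.

**Theorem 8.** *For $0<\varepsilon\le1$ there are $C$ and $k_0$, depending only on $\varepsilon$, such that for each even $k\ge2$ there is a skew-symmetric $\tilde L$ with these properties.*

*(a) $\|\tilde L\|\le C\Lambda_c$. If $k\ge k_0$, then $\|\tilde L\|\le(1+\varepsilon)\Lambda_c$.*

*(b) A product with $\tilde L$ requires one product with $L$ and at most $Ckr$ local products with $P_{2k}LP_{2k}$.*

*(c) For any smooth $y(t)$, with defect $\rho=Ly-\dot y$,*
$$\|\tilde Ly-\dot y\|\le C\Big(\Lambda_c^{1-k}\|y^{(k)}\|+\sum_{j<k}\Lambda_c^{-j}\|\rho^{(j)}\|\Big).$$

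*(d) Let $\mathcal R$ be the stability polynomial of an explicit method of order $q<k$, with $|\mathcal R|\le1$ on $[-i\beta,i\beta]$. Let $k\ge k_0$ and $\tau=\beta/((1+\varepsilon)\Lambda_c)\le1$. Then $\|\mathcal R(\tau\tilde L)\|\le1$, and*
$$\|\mathcal R(\tau\tilde L)^jy(0)-y(t_j)\|\le C't_j\big(\tau^q\|y\|_{C^{k+q}}+\|\rho\|_{C^{k+q}}\big).$$
*The norms are taken over $[0,t_j]$, and $C'$ depends only on $\mathcal R,\beta,k,\varepsilon$.*

In applications $y$ is a projection of the exact solution, and $\rho$ is the spatial consistency error. No constant depends on $r$. Smaller time steps are covered by increasing $\Lambda_c$.

*Proof.* Rescale so that $\Lambda_c=1$ for (a)–(c). Put $a=1+\varepsilon/4$ and $b=1+\varepsilon/2$.

**Step 1: a polynomial cutoff.** We construct an even polynomial $\phi$ of degree at most $Ckr$ such that
$$0\le\phi\le1,\qquad1-\phi(x)\le(x/a)^{2k},\qquad\phi(x)\le(b/x)^k\qquad(0<x\le r). \tag{13}$$

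For odd $N\ge r$, let $s_0(x)=1-(T_N(x/N)/x)^2$. On $[0,N]$ we have $|T_N(x/N)|=|\sin(N\arcsin(x/N))|$. This is at most $\min\{1,x\}$, and it is at least $\sin x$ when $x\le1$. Therefore
$$0\le s_0\le\min\{1,x^2\},\qquad 1-s_0\le x^{-2}.$$

As $N\to\infty$, $s_0$ converges uniformly on $[0,3]$ to the strictly increasing function $1-(\sin x/x)^2$, which is below $8/9$ at $b$. Also $s_0\ge8/9$ on $[3,N]$. So there are $N_0$ and $0<\alpha_1<\alpha_2<1$, depending only on $\varepsilon$, such that for $N\ge N_0$,
$$s_0\le\alpha_1\text{ on }[0,a],\qquad s_0\ge\alpha_2\text{ on }[b,N].$$
Take the least odd $N\ge\max\{r,N_0\}$.

Fix a polynomial $\kappa:[0,1]\to[0,1]$ with $\kappa(0)=0$, $\kappa(1)=1$, and $|\kappa'|\le1/16$ outside $(\alpha_1,\alpha_2)$. A Bernstein polynomial of high degree of a smooth step function will do, since these converge in $C^1$. Then $s=\kappa\circ s_0$ satisfies
$$4s\le(x/a)^2\text{ on }[0,a],\qquad4(1-s)\le b/x\text{ on }[b,N].$$

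Now use the standard majority-vote amplification:
$$\phi=\sum_{j<k}\binom{2k-1}js^j(1-s)^{2k-1-j}.$$
This is the probability of fewer than $k$ successes in $2k-1$ trials. The union bound gives $1-\phi\le(4s)^k$ and $\phi\le(4(1-s))^k$. The second inequality in (13) is trivial for $x\ge a$, and the third is trivial for $x\le b$. So (13) holds.

**Step 2: the operator.** By (13), $g=(1-\phi)/x^{2k}$ is an even polynomial, and $0\le g\le\max\{a,x\}^{-2k}$ on $[0,r]$. Put
$$P=P_k,\qquad B=PLP,\qquad G=g(|B|).$$
Since $g$ is even, $G$ is a polynomial in $|B|^2=-B^2$. Define
$$F=I-L^kPGPL^k,\qquad\tilde L=FLF.$$
Then $F$ is symmetric and $\tilde L$ is skew-symmetric. Part (b) follows from $L^kP=(P_{2k}LP_{2k})^kP$ and its adjoint.

**Step 3: the interface terms.** The adjoint of the locality assumption shows that $L$ maps $\ker P_{j+1}$ into $\ker P_j$. Also $L$ has norm at most $1$ on $\ker P_0$. Hence any product of at most $k+1$ factors $L$, with factors $P$ inserted anywhere, has norm at most $1$ on $\ker P$.

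Consider the telescoping sum
$$Z:=L^kP-B^k=\sum_{j<k}\big[L^{k-1-j}(I-P)\big]\big[(I-P)LPB^j\big].$$
Apply the observation above to the first bracket and to the adjoint of the second. This gives
$$\|Z\|\le k,\qquad\|LZ\|\le k,\qquad\|L^k-B^k\|\le k+1.$$
The bound on $g$, together with $LP=B+(I-P)LP$ and $\|(I-P)L\|\le1$, gives
$$\|G\|\le a^{-2k},\qquad\|B^kG\|\le a^{-k},\qquad\|LB^kG\|\le3a^{-k}.$$

Since $k$ is even,
$$F=I-(B^k+Z)G(B^k+Z^*)=\phi(|B|)-\Delta,$$
where $\Delta=ZGB^k+B^kGZ^*+ZGZ^*$. With $\eta=ka^{-k}$,
$$\|\Delta\|\le2\eta+\eta^2,\qquad\|L\Delta\|\le4\eta+\eta^2.$$

**Step 4: the norm.** By (13) and Step 3, $\|L^k\phi(|B|)\|\le b^k+k+1$. The spectral theorem and Hölder's inequality give
$$\|Lv\|\le\|L^kv\|^{1/k}\|v\|^{1-1/k}.$$
Applying this on the range of the contraction $\phi(|B|)$, we obtain
$$\|\tilde L\|\le\|F\|\,\|LF\|\le(1+\eta)^2\Big((b^k+k+1)^{1/k}+4\eta+\eta^2\Big).$$
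The right side is bounded in $k$ and tends to $b<1+\varepsilon$. This proves (a).

**Step 5: consistency.** We have $I-F=(B^k+Z)GPL^k$. By Step 3,
$$\|(I-F)v\|+\|L(I-F)v\|\le C\|L^kv\|.$$
Also $\tilde L-L=FL(F-I)+(F-I)L$. On the spectral subspace $|L|\le1$, this gives $\|(\tilde L-L)v\|\le C\|L^kv\|$. On the spectral subspace $|L|>1$, part (a) gives $\|(\tilde L-L)v\|\le C\|Lv\|$. With $\Theta=\min\{1,|L|\}$, it follows that
$$\|(\tilde L-L)v\|\le C\|\Theta^{k-1}Lv\|\quad\text{for all }v.$$

For $j\ge1$, the identity $Ly=\dot y+\rho$ gives
$$\|\Theta^jLy\|\le\|\rho\|+\|\Theta^{j-1}L\dot y\|.$$
Iterating this over the derivatives of $y$ yields
$$\|\Theta^{k-1}Ly\|\le\|y^{(k)}\|+\sum_{j<k}\|\rho^{(j)}\|.$$
Since $\tilde Ly-\dot y=(\tilde L-L)y+\rho$, part (c) follows.

**Step 6: convergence.** Return to the original scaling. By (a), $\tau\|\tilde L\|\le\beta$, which gives stability. Put
$$\tilde\rho=\tilde Ly-\dot y,\qquad \mathcal D=\tau^q\|y\|_{C^{k+q}}+\|\rho\|_{C^{k+q}}.$$
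Part (c), applied to $y^{(i)}$, gives $\|\tilde\rho^{(i)}\|\le C'\mathcal D$ for $i\le q$. By the spectral theorem and Duhamel's formula, the one-step error is at most
$$C'\tau^{q+1}\|\tilde L^{q+1}y\|+\tau\max\|\tilde\rho\|.$$
As in (12),
$$\tilde L^{q+1}y=y^{(q+1)}+\sum_{i\le q}\tilde L^{q-i}\tilde\rho^{(i)}.$$
So the one-step error is at most $C'\tau\mathcal D$. Summing over the steps proves (d). ∎

## References

1. D. Appelö, L. Zhang, T. Hagstrom, F. Li, *An energy-based discontinuous Galerkin method with tame CFL numbers for the wave equation*, arXiv:2110.07099.
2. T. Warburton, T. Hagstrom, *Taming the CFL number for discontinuous Galerkin methods on structured meshes*, SIAM J. Numer. Anal. 46 (2008).
3. M. Reyna, F. Li, *Operator bounds and time step conditions for the DG and central DG methods*, J. Sci. Comput. 62 (2015).
4. P. Joly, J. Rodríguez, *Optimized higher order time discretization of second order hyperbolic problems*, J. Comput. Appl. Math. 234 (2010).
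5. J. Goodrich, T. Hagstrom, J. Lorenz, *Hermite methods for hyperbolic initial-boundary value problems*, Math. Comp. 75 (2006).
6. A. Alvarez Loya, D. Appelö, W. Henshaw, *High order accurate Hermite schemes on curvilinear grids with compatibility boundary conditions*, arXiv:2406.19496.
7. Y.-M. Law, D. Appelö, *The Hermite-Taylor correction function method for Maxwell's equations*, arXiv:2210.07134.
8. R. Falk, G. Richter, *Explicit finite element methods for symmetric hyperbolic equations*, SIAM J. Numer. Anal. 36 (1999).
9. J. Gopalakrishnan, J. Schöberl, C. Wintersteiger, *Mapped tent pitching schemes for hyperbolic systems*, SIAM J. Sci. Comput. 39 (2017).
10. K. Ricardo, K. Duru, *Scalable ADER-DG transport method with polynomial order independent CFL limit*, arXiv:2507.07304.
11. J. Diaz, M. Grote, *Energy conserving explicit local time stepping for second-order wave equations*, SIAM J. Sci. Comput. 31 (2009).
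12. M. Grote, S. Michel, S. Sauter, *Stabilized leapfrog based local time-stepping method for the wave equation*, Math. Comp. 90 (2021).
13. C. Carle, M. Hochbruck, *Error analysis of multirate leapfrog-type methods for second-order semilinear ODEs*, SIAM J. Numer. Anal. 60 (2022).
14. M. Hochbruck, M. Scheifinger, *Local time-integration for Friedrichs' systems*, arXiv:2503.05282.
15. J. Chabassier, S. Imperiale, *Fourth-order energy-preserving locally implicit time discretization for linear wave equations*, Int. J. Numer. Methods Eng. 106 (2016).
16. *Efficient higher-order local time integration for Friedrichs' systems*, arXiv:2607.15192.
17. J. M. Melenk, I. Babuška, *The partition of unity finite element method*, Comput. Methods Appl. Mech. Engrg. 139 (1996).
18. J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).
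19. I. P. Natanson, *Constructive Function Theory*, Vol. I, Ungar, 1964.
20. D. Ketcheson, L. Lóczi, T. Kocsis, *On the absolute stability regions corresponding to partial sums of the exponential function*, IMA J. Numer. Anal. 35 (2015).
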